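\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\arabic*., leftmargin=18pt}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cb}{$\overline{C}$}
\newcommand\op{\mathrel{\triangleleft}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
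\newtheorem{prp}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}

\begin{document}

\title[Structure groups and monoids of conjugation quandles]{Structure groups and structure monoids \\ of conjugation quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebed embedded the structure group of the conjugation quandle of a \cb-group $G$ into $G\times\Z^m$, where $m$ counts the conjugacy classes. We strengthen this in two ways. First, for an arbitrary group, finite or not, we identify the kernel of her map with the Bogomolov multiplier. Second, we pass from the structure group to the structure monoid. For a finite group, we show that the two agree on all words in which every non-trivial conjugacy class occurs at least \emph{once}, provided that the composition factors avoid a fixed finite set of non-abelian simple groups. This covers all finite solvable groups, and all but finitely many finite simple and symmetric groups. For these groups it gives the optimal multiplicity in the Conway--Parker theorem on braid orbits.
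\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A \emph{quandle} is a set $X$ with an operation $\op$ such that $a\op a=a$ and each map $a\mapsto a\op b$ is an automorphism of $(X,\op)$. The basic example is the \emph{conjugation quandle} $\Conj(G)$ of a group $G$, with $a\op b=a^b=b^{-1}ab$. The presentation
\begin{equation}\label{E:Pres}
\langle\ e_a,\ a\in X\ |\ e_ae_b=e_be_{a\op b},\ a,b\in X\ \rangle
\end{equation}
defines the \emph{structure group} $\As(X)$ when read in groups, and the \emph{structure monoid} $M(X)$ when read in monoids. For $X=\Conj(G)$ we write $A(G)$ and $M(G)$. Let $\Z^{\CC(G)}$ be the free abelian group on the set $\CC(G)$ of conjugacy classes. One can multiply out a word, or count its letters class by class. This gives morphisms
\[\pi\colon A(G)\to G,\qquad \Ab\colon A(G)\to\Z^{\CC(G)},\]
and likewise for $M(G)$. The second one is the abelianisation of $A(G)$.

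The main theorem of Lebed's paper \cite{Lebed} says that $\pi\times\Ab$ is injective on $A(G)$ when $G$ is a \emph{\cb-group}, that is, a group presented by conjugation relations and by at most one power relation per conjugacy class. The symmetric groups $S_n$ are of this kind.

Our first result removes the hypothesis. Two commuting elements $a,b\in G$ define a torus in the classifying space $BG$, with class $a\wedge b\in H_2(G)$. The quotient of $H_2(G)$ by all these classes is the (homological) \emph{Bogomolov multiplier} $B_0(G)$ \cite{Moravec}.

\begin{letterthm}\label{T:A}
For every group $G$, there is a central extension
\[0\ \to\ B_0(G)\ \to\ A(G)\ \xrightarrow{\ \pi\times\Ab\ }\ G\underset{G/G'}{\times}\Z^{\CC(G)}\ \to\ 1.\]
Thus $\pi\times\Ab$ is injective if and only if $H_2(G)$ is generated by tori.
\end{letterthm}

For finite groups this is known, from work on Hurwitz spaces \cite{BK,EVW,Wood} and, in the language of quandles, from work of Maassarani \cite{Maa1,Maa2}. Related homological statements for infinite groups appear in \cite{Kuzmin,Samperton,AY}. Our proof is short, and close in spirit to those of the finite case.

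\medskip
Most of this paper concerns a finer question: are inverses needed to pass between two positive words that are equal in $A(G)$? The relations \eqref{E:Pres} are the \emph{Hurwitz moves} $(a,b)\leftrightarrow(b,a^b)$, so $M(G)$ is the set of braid orbits of tuples in $G$. Some condition on the words is necessary. If $G$ is finite and $a\neq b$ are conjugate, then $e_a^{|G|}$ and $e_b^{|G|}$ are equal in $A(G)$ and distinct in $M(G)$.

The Conway--Parker theorem \cite{FV}, in its general form \cite{EVW,Kulikov,Wood}, implies that for finite $G$ the monoid and the group agree on words in which every non-trivial class occurs at least $N$ times. Here $N$ is a sufficiently large number depending on $G$. We obtain the best possible value, $N=1$. Call an element $w$ of $M(G)$ or $A(G)$ \emph{complete} if the coordinates of $\Ab(w)$ are non-negative, and those of the non-trivial classes are positive.

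\begin{letterthm}\label{T:B}
There is a finite set $\XX$ of non-abelian finite simple groups with the following property. If a finite group $G$ has no composition factor in $\XX$, then the map $M(G)\to A(G)$ restricts to a bijection between complete elements.
\end{letterthm}

Here is what this gives.
\begin{enumerate}
\item The theorem applies to all finite solvable groups, and to all but finitely many finite simple groups. The solvable case does not use the classification of finite simple groups.
\item For $G$ as in the theorem, every non-empty fibre of $\pi\times\Ab$ on the complete elements of $M(G)$ has exactly $|B_0(G)|$ points. If $G$ is moreover a \cb-group, then Lebed's injectivity already holds for complete elements of the monoid.
\item Let $n\leq4$, or let $n$ be large. Two factorisations of a permutation in $S_n$, each using every non-trivial cycle type exactly once, are related by Hurwitz moves.
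\end{enumerate}
We do not know whether $\XX$ can be taken empty, and we do not make it explicit. It arises from asymptotic estimates; we know of no finite group for which the conclusion fails.

Theorem~\ref{T:B} is proved by induction along a chief series. The induction needs a stronger statement, Theorem~\ref{T:Full}, which includes the realisation of all of $H_3(G)$ by braids. A class in $H_3$ is attached to a braid in the same way by Sawin and Wood \cite{SW}, who prove a surjectivity result for large multiplicities.

\section{Structure groups as central extensions}\label{S:Group}

Let $G$ be any group, and $F$ the free group on the symbols $e_a$, $a\in G$. Write $G=F/R$ and $A(G)=F/N$. Let $C$ be the subgroup generated by the commutators of $F$ that lie in $R$. It is normal, and it contains $[F,R]$. In Hopf's formula $H_2(G)=(R\cap F')/[F,R]$, the tori generate $C/[F,R]$. Hence $B_0(G)=(R\cap F')/C$.

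\begin{lmm}\label{L:Hopf}
One has $N\cap F'=C$. In particular, the image of $H_2(A(G))$ in $H_2(G)$ is the subgroup generated by tori.
\end{lmm}

\begin{proof}
In $A(G)$ one has $g^{-1}e_ag=e_{a^{\pi(g)}}$. So $\Ker(\pi)$ is central, and any lifts of two commuting elements of $G$ commute. This gives $C\subseteq N\cap F'$.

The extension $F/C\to G$ has the same two properties. Choose an element $a$ in each conjugacy class. Then the formula $s(a^g)=e_g^{-1}e_ae_g\,C$ defines a set-theoretic section $s\colon G\to F/C$, and $s(x^y)=s(x)^{s(y)}$ for all $x,y$. Thus the morphism $F\to F/C$, $e_x\mapsto s(x)$, kills $N$. On the generators it differs from the projection by central factors, so the two agree on $F'$. Hence $N\cap F'\subseteq C$. The last claim is Hopf's formula for $A(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
The kernel of $\pi\times\Ab$ is the central subgroup
\[(R\cap F'N)/N\ \cong\ (R\cap F')/(N\cap F')\ =\ B_0(G).\]
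The image lies in the pullback, contains $G'\times\{0\}$, and projects onto $\Z^{\CC(G)}$. So it is the whole pullback.
\end{proof}

\begin{xmp}
In a torsion-free hyperbolic group, two commuting elements generate a cyclic group. The kernel of $\pi\times\Ab$ is then all of $H_2(G)$. For the fundamental group of a closed orientable surface of genus at least $2$, it is $\Z$.
\end{xmp}

We can now prove the surjectivity in Theorem~\ref{T:B}. The argument is the one behind the Brauer--Wielandt theorem on the product of all class sums.

\begin{prp}\label{P:Onto}
For any finite group $G$, every complete element of $A(G)$ comes from $M(G)$.
\end{prp}

\begin{proof}
The central element $e_a^{|G|}$ depends only on the class of $a$. These elements generate a subgroup meeting $A(G)'$ trivially. By Theorem~\ref{T:A}, the quotient $E$ of $A(G)$ by this subgroup is finite. Let $x=(x_\OO)$ be the image under $\Ab$ of a complete element, and put
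\[\Theta=\prod_{\OO\in\CC(G)}\Bigl(\sum_{a\in\OO}e_a\Bigr)^{x_\OO}\ \in\ \mathbb{C}E.\]
By Burnside's theorem, a non-linear irreducible character of $E$ has a zero. Every element of $E$ is a central multiple of some $e_a$, so the character vanishes at some $e_a$ with $a\neq1$. The corresponding central factor of $\Theta$ then acts as zero in that representation. It follows that $g\Theta=\Theta$ for all $g\in E'$. So the positive words with class count $x$ fill a coset of $E'$, and $\Ab^{-1}(x)$ maps bijectively onto this coset.
\end{proof}

\section{Positive words as coloured surfaces}\label{S:Surf}

Let $S$ be a disc with $n$ holes, and $[S]$ a singular chain representing its relative fundamental class. A \emph{datum} is a map $\partial S\to BG$. The monodromy $a_i$ around the $i$th hole is the \emph{label} of that hole. The datum is \emph{complete} if every non-trivial conjugacy class contains a label. A \emph{colouring} is an extension $f\colon S\to BG$ of the datum.

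Fix the standard arcs joining the holes to the outer boundary. Up to homotopy rel $\partial S$, a colouring is given by the monodromies $g_i\in G$ of these arcs. The only condition is that $a_1^{g_1}\cdots a_n^{g_n}$ be the outer monodromy. The homeomorphisms of $S$ fixing $\partial S$ act as framed pure braids. They change the tuple $(a_i^{g_i})$ by Hurwitz moves, and the Dehn twist around the $i$th hole replaces $g_i$ by $a_i^{\pm1}g_i$.

Suppose that $b$ commutes with the monodromy $a$ of a simple closed curve. Along the curve one can insert an annulus mapped to the torus defined by $a$ and $b$. We call this inserting the \emph{bead} $b$. It adds a cycle of class $a\wedge b$ to $f_*[S]$. A bead around a hole does not change the tuple $(a_i^{g_i})$.

\begin{dfn}
An \emph{arrow} $f\to f'$ between colourings is a $3$-chain $h$ in $BG$, taken modulo boundaries, with $\partial h=f'_*[S]-f_*[S]$. Arrows compose by addition.

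A homotopy rel $\partial S$ defines an arrow. A homeomorphism $\beta$ fixing $\partial S$ defines an arrow $f\to f\beta$: since $H_2(S)=H_3(S)=0$, the cycle $\beta_*[S]-[S]$ bounds a chain which is unique modulo boundaries, and we apply $f_*$ to it. Composites of arrows of these two kinds are called \emph{braided}. The datum is \emph{full} if all its arrows are braided.
\end{dfn}

The arrows $f\to f$ form the group $H_3(G)$, and the braided ones form a subgroup $\BB(f)$. We will use two observations.
\begin{enumerate}
\item A braided arrow on a subsurface of $S$ extends to a braided arrow on $S$. Taking the complement of a collar of $\partial S$, one sees that fullness is unaffected by a homotopy of the datum.
\item If a label $a$ has finite order $k$, then $\BB(f)$ contains the image of $H_3(\langle a\rangle)$. Indeed, the $k$th power of the twist around that hole gives the class of a lens space with fundamental group $\langle a\rangle$. So for a complete datum over a finite group, $\BB(f)$ contains the images of $H_3$ of all cyclic subgroups.
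\end{enumerate}

The set $\XX$ will be fixed in Definition~\ref{D:X}.

\begin{thm}\label{T:Full}
If a finite group $G$ has no composition factor in $\XX$, then every complete datum over $G$ is full.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:B} from Theorem~\ref{T:Full}]
By Proposition~\ref{P:Onto}, only injectivity remains. Take two complete positive words that are equal in $A(G)$. After Hurwitz moves, their $i$th letters are conjugate to the same $e_{a_i}$, for each $i$. The words then define two colourings over $A(G)$ with the same datum. Let $f,f'$ be their images over $G$. By Lemma~\ref{L:Hopf}, the class of $f'_*[S]-f_*[S]$ is a sum of tori. Since the datum is complete, each non-zero torus class can be written as $a_i\wedge b$. After inserting beads around the holes, we may thus assume that there is an arrow $f\to f'$. It is braided, so the two words are related by Hurwitz moves.
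\end{proof}

\section{Divisibility in structure monoids}\label{S:Div}

This section prepares the treatment of non-abelian chief factors. Let $V$ be a finite group. It acts on $M(V)$ by conjugating letters, and $uv=v\,u^{\pi(v)}$. We write $u\mid w$ if $w\in uM(V)$. Every subword of $w$, consecutive or not, divides $w$. Put
\[\Val(w)=\{\pi(u)\ :\ u\mid w\}.\]
The commutation rule above gives
\begin{equation}\label{E:Val}
\Val(w)\Val(w')\subseteq\Val(ww'),\qquad e_{a^g}\mid e_aw\ \text{ for all } g\in\Val(w).
\end{equation}
Call a finite family of conjugacy classes of $V$ \emph{rich} if $\Val(w)=V$ for every word $w$ with one letter from each member of the family. Put $\ell(V)=\lceil\log_2|V|\rceil$.

The next proof combines the doubling idea of Babai and Szemer\'edi \cite{BS} with the isoperimetric argument of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lmm}\label{L:Rich}
Let $0<\delta\leq1$. Put $\ell=\ell(V)$, $k=\lceil4/\delta\rceil$, $L=6k\ell$ and $B=(\ell+1)L$. Let $\RR$ be a set of conjugacy classes. Suppose that, whenever at most $B$ of them are removed, the remaining ones cover at least $\delta|V|$ elements, and no proper subgroup meets them all. Then $\RR$ is rich.
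\end{lmm}

\begin{proof}
Let $W_j$ be the set of words with one letter from each class of $\RR$, except that up to $j$ classes may be omitted. Let $m(j)$ be the minimum of $|\Val(w)|$ on $W_j$. It is non-increasing in $j$.

Take $w\in W_j$ with $j<B$. The set $D(w)=\{a: e_a\mid w\}$ generates $V$. For each class $\OO$ occurring in $w$, write $w=e_aw'$ with $a\in\OO$. By \eqref{E:Val}, the set $D(w)\cap\OO$ has at least $|\Val(w')|\,|\OO|/|V|$ elements. Summing over $\OO$ gives
\begin{equation}\label{E:D}
|D(w)|\geq\delta\, m(j+1).
\end{equation}

We claim that, for $j+L\leq B$, every $w\in W_j$ has a divisor $u$ of length at most $L$ with
\begin{equation}\label{E:Double}
|\Val(u)|>\min\bigl(|V|/2,\ 2m(j+L)\bigr).
\end{equation}
Suppose that $w=uw'$, where $u$ has length less than $L$ and $P=\Val(u)$ fails \eqref{E:Double}. Consider the ball of radius $3k$ in the Cayley graph of $V$ with respect to $D(w')$. Either it is all of $V$, or it contains $k$ disjoint unit balls centred along a geodesic. By \eqref{E:D}, it has at least $2|P|$ elements in both cases. Since $\sum_g|Pg\cap P|=|P|^2$, some $g$ in the ball satisfies $|Pg\setminus P|\geq|P|/2$. The function $g\mapsto|Pg\setminus P|$ is subadditive and invariant under inversion. So $|Pa\setminus P|\geq|P|/(6k)$ for some $a\in D(w')$. Replacing $u$ by $ue_a$ multiplies $|\Val(u)|$ by at least $1+1/(6k)$. Starting from the empty word, $L$ such steps would give $|\Val(u)|\geq2^\ell\geq|V|$. This proves the claim.

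Applying the claim for $j=\ell L,\dots,2L,L$ gives $m(L)>|V|/2$. Applying it for $j=0$, we write any $w\in W_0$ as $uw'$, where both $\Val(u)$ and $\Val(w')$ have more than $|V|/2$ elements. Their product is $V$.
\end{proof}

We need three consequences of the classification. Let $T$ run over the non-abelian finite simple groups, and write $\ell=\ell(T)$.
\begin{enumerate}[label=(S\arabic*),leftmargin=28pt]
\item There is $\delta_0>0$ such that the classes disjoint from any given proper subgroup of $T$ cover at least $\delta_0|T|$ elements. This is the Boston--Shalev conjecture, whose proof was completed in \cite{FG2}.
\item For large $T$, one has $|\Out(T)|\leq\ell^2$. This is read off the list of simple groups.
\item The proportion of $x\in T$ with $|C_T(x)|<\ell^{11}$ tends to $0$ as $|T|\to\infty$.
\end{enumerate}
For alternating groups, (S3) holds because almost all permutations of degree $n$ have order $\exp((\frac12+o(1))\log^2n)$ \cite{ET}. For groups of Lie type of rank $r$ over $\F_q$, the centraliser bound of \cite[Theorem 1.4]{FG1} implies $|C_T(x)|\geq q^r/(Ar^3)$ for all $x$, with $A$ absolute. As $|T|\leq q^{4r^2}$, this exceeds $\ell^{11}$ for large $T$.

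\begin{prp}\label{P:Simple}
For all but finitely many $T$, there are $\ell$ disjoint rich sets of non-trivial classes of $T$, each with at least $\ell^7$ members, such that no $\Aut(T)$-orbit contains two of the classes involved.
\end{prp}

\begin{proof}
Consider the $\Aut(T)$-orbits of non-trivial elements $x$ with $|C_T(x)|\geq\ell^{11}$. In each of them choose a conjugacy class and a colour in $\{1,\dots,\ell\}$, uniformly and independently. Let $\RR_i$ be the set of chosen classes of colour $i$. For a proper subgroup $K$, let $Z_{K,i}$ be the proportion of $T$ covered by the classes of $\RR_i$ disjoint from $K$.

This is a sum of independent variables with values in $[0,\ell^{-11}]$. By (S1)--(S3), for large $T$ its mean is at least $\frac12\delta_0\ell^{-3}\geq4\ell^{-4}$. By Chernoff's inequality, $Z_{K,i}<2\ell^{-4}$ has probability at most $\exp(-\ell^7/2)$. Every subgroup is generated by $\ell$ elements, so there are at most $\ell\,2^{\ell^2}$ pairs $(K,i)$. Hence some choice gives $Z_{K,i}\geq2\ell^{-4}$ for all pairs. In particular $|\RR_i|\geq\ell^7$.

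Apply Lemma~\ref{L:Rich} with $\delta=\ell^{-4}$. For large $T$ one has $B\leq\ell^7$, so removing $B$ classes lowers each $Z_{K,i}$ by at most $\delta$. Both hypotheses of the lemma follow.
\end{proof}

Hering's theorem \cite{Hering}, \cite[Appendix 1]{Liebeck} classifies the linear groups that are transitive on the non-zero vectors of a finite vector space $W$. With finitely many exceptions, a non-solvable one has a single non-abelian composition factor $T$. This factor is $PSL_a(q)$, $PSp_a(q)$, or $G_2(q)$ with $a=6$, where $|W|=q^a$; in particular $|W|\leq|T|$. So the following set is finite.

\begin{dfn}\label{D:X}
The set $\XX$ consists of the exceptions to Proposition~\ref{P:Simple}, and of the non-abelian composition factors $T$ of transitive linear groups on spaces $W$ with $|W|>|T|$.
\end{dfn}

Finally, we turn divisibility into cancellation. The use of disjoint blocks for this purpose is familiar from homological stability; see for instance \cite{Putman}. Let $X$ be a finite right $V$-set, with an equivariant map $\pi\colon X\to V$ such that $x\cdot\pi(x)=x$. It is a quandle for $x\op y=x\cdot\pi(y)$. Call a set of letters of a word \emph{rich} if the classes of their images in $V$ form a rich family. Hurwitz moves lift from $V$ to $X$. So, as in \eqref{E:Val}, a word is divisible by $e_a$ as soon as it contains a rich set of letters and one more letter from the orbit of $a$.

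\begin{prp}\label{P:Cancel}
Let $u,v\in M(X)$ be equal in $\As(X)$. If $u$ has a letter in every orbit, and contains four disjoint rich sets of letters, then $u=v$.
\end{prp}

\begin{proof}
The element $z=\prod_xe_x^{|V|}$ is central in $M(X)$, and inverting it gives $\As(X)$. So $z^ku=z^kv$ for some $k$. It therefore suffices to show, for $u$ as in the statement, that $e_au=e_av$ implies $u=v$.

We follow the letters of $e_au$, as strands, through a sequence of Hurwitz moves. Each move modifies the letter of one strand only. Let $s_1$ be the first strand, and $s_2$ a strand of $u$ in the orbit of $a$. Let $E_1,E_2,E_3$ be disjoint rich sets of strands avoiding both. Call a set $I$ of strands \emph{admissible} if $I$ and its complement each contain some $s_i$ and some $E_j$.

For a word $w$ on these strands, moving $I$ to the left without modifying it gives $w=w_Iw^I$. Here $w_I$ is the subword on $I$. For admissible $I$, write $w_I=e_ax$ and $w^I=e_ay$. Since $a\op a=a$, we have
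\[c_I(w)\ :=\ x\,w^I\ =\ (w_I)^{\pi(a)}\,y,\]
so this element of $M(X)$ depends on neither $x$ nor $y$.

If $I\subseteq J$, then $w_J=w_Ir$ and $w^I=rw^J$, where $r=(w_J)^I$; this follows by induction on the length of $w$. So $c_I=c_J$ if both sets are admissible. Using the sets $\{s_i\}\cup E_j\cup E_k$, we see that $c_I$ has the same value $c_i$ for all admissible $I$ containing $s_i$.

A move that modifies a strand outside $I$ changes neither $w_I$ nor $w^I\in M(X)$. So $c_i$ is unchanged by every move that does not modify $s_i$. By moves modifying neither $s_1$ nor $s_2$, we can make some admissible $I$ an initial segment. For its complement $J$ we then get
\[c_J(w)=y\,(w_I)^{\pi(a)\pi(y)}=(w_I)^{\pi(a)}\,y=c_I(w).\]
Thus $c_1=c_2$ for every word, and this common value is invariant under all moves. Computing it with an admissible set containing the leftmost strand, we find $u$ for the word $e_au$, and $v$ for the word $e_av$.
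\end{proof}

\section{Colourings as sections}\label{S:Sections}

We now set up the induction step. Let $V$ be a minimal normal subgroup of a finite group $G$, and $Q=G/V$. Take a datum over $G$ such that
\begin{equation}\label{E:Hyp}
\text{its image over $Q$ is full, and every colouring maps $\pi_1(S)$ onto $Q$.}
\end{equation}
The second condition holds for complete data, since by Jordan's lemma no proper subgroup of a finite group meets all conjugacy classes.

Represent $G\to Q$ by a fibration $\rho\colon BG\to BQ$ with fibre $BV$. Choose a non-empty set of holes with labels in $V\setminus\{1\}$, called the \emph{inner} holes. We may assume that the datum maps their boundaries into the fibre. Let $q\colon S\to\Sigma$ collapse a collar of each inner hole to a point. Then $\Sigma$ is again a disc with holes. Let $Y\subset\Sigma$ be the set of collapsed points, and $v_y$ the label at $y\in Y$.

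Let $h\colon f\to f'$ be an arrow. To prove that it is braided, we may compose it with braided arrows at both ends. Braided arrows lift along $\rho$. So by \eqref{E:Hyp} we may assume that
\[\rho f=\rho f'=\bar fq,\qquad \rho_*h=0,\]
for a map $\bar f\colon\Sigma\to BQ$. Put $F=\pi_1(\Sigma)$ and $R=\Ker(F\to Q)$, and let $\widetilde\Sigma$ be the corresponding connected $Q$-cover. Let $\EE\to\Sigma$ be the pullback of $\rho$ along $\bar f$, so that $\pi_1(\EE)=G\times_QF$.

A \emph{section} is a lift $S\to\EE$ of $q$ with the boundary values prescribed by the datum. Thus $f$ and $f'$ are sections. A \emph{vertical arrow} between sections is defined like an arrow, but with chains in $\EE$. We call it braided if its image in $BG$ is braided. Homotopies through sections will be used without mention.

\subsection*{Pushing a hole} Let $\beta$ be a homeomorphism pushing the inner hole $y$ along a loop $\gamma\in R$. Let $\tilde\gamma\in\pi_1(\EE)$ be a lift of $\gamma$ commuting with $v_y$. Insert the bead $\tilde\gamma^{-1}$ at $y$ into the map $f\beta\colon S\to\EE$. For the appropriate direction of the push, the projection of the result to $\Sigma$ is homotopic to $q$ rel $\partial S$. Lifting the homotopy, we obtain a section.

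\begin{lmm}\label{L:Vertical}
After composition with a braided arrow, $h$ is the image of a vertical arrow.
\end{lmm}

\begin{proof}
The arrow $h$ has a class in the homology $H_3(BG,\EE)$ of the map $\EE\to BG$, and we must make this class vanish. Since $F\to Q$ is onto, the pair $(BQ,\Sigma)$ has no homology in degrees $0$ and $1$, for any $Q$-module of coefficients. The relative Serre spectral sequence therefore gives an exact sequence
\[\bigl(H_1(R)\otimes H_1(V)\bigr)_Q\ \to\ H_3(BG,\EE)\ \to\ H_3(BQ,\Sigma).\]
The first map sends $\gamma\otimes v$ to a solid torus lying over a null-homotopy of $\gamma$, with circles of class $v$ in the fibres. As $\rho_*h=0$, the class of $h$ comes from the left term. If $V$ is non-abelian, that term is zero.

If $V$ is abelian, then $v_y$ generates it as a $Q$-module, so our class comes from some $\gamma\otimes v_y$. Push $y$ along $\gamma^{\pm1}$, with the lift $(1,\gamma^{\pm1})\in G\times_QF$. In $BG$, the inserted bead is produced by a homotopy sweeping out the solid torus above. The other steps take place in $\EE$. So we get braided arrows between sections with classes $\pm\gamma\otimes v_y$.
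\end{proof}

From now on $h$ is vertical. Choose disjoint arcs $\alpha_1,\dots,\alpha_r$, avoiding $Y$, that cut $\Sigma$ into a disc. Over $\alpha_i$, the sections $f$ and $f'$ differ by an element $d_i\in V$. If all $d_i$ are trivial, we can make $f$ and $f'$ agree outside any given disc $D\supset Y$ disjoint from the arcs.

More generally, suppose that $f$ and $f'$ agree outside $q^{-1}(D)$, where $D$ is a non-empty disjoint union of discs or points. Then $h$ has a class
\[\eta(h)\ \in\ H_3(\EE,\EE|_D)\ \cong\ H_1(\Sigma,D;H_2(V)).\]
The isomorphism holds because the pair $(\Sigma,D)$ has homology in degree $1$ only. The boundary of $\eta(h)$ records the classes in $H_2(V)$ by which $f'$ differs from $f$ over the components of $D$.

\subsection*{Clasps} Let $D_1,D_2\subset\Sigma$ be disjoint, each being a point of $Y$ or a disc whose boundary avoids $Y$. Join them by a simple arc $\alpha$ whose interior avoids $Y$, $D_1$ and $D_2$. Let $u,v\in V$ be the monodromies of $f$ around $D_1$ and $D_2$, both read at a point of $\alpha$. The \emph{clasp} along $\alpha$ is the Dehn twist around a disc neighbourhood $D'$ of $D_1\cup\alpha\cup D_2$, composed with the inverse twists around $D_1$ and $D_2$.

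\begin{lmm}\label{L:Clasp}
A clasp defines a braided vertical arrow starting at $f$.
\begin{enumerate}
\item Over an arc which crosses $\alpha$ once and avoids $D_1\cup D_2$, the section changes by the commutator comparing $uv$ with $vu$.
\item If $u$ and $v$ commute, then the clasp inserts the bead $v$ around $D_1$ and the bead $u$ around $D_2$. Its class $\eta$ is $\alpha\otimes(u\wedge v)$, with $\alpha$ directed towards $D_1$.
\end{enumerate}
\end{lmm}

\begin{proof}
The fibration $\EE$ is trivial over $D'$. There a section is just a map to $BV$, and we compose it with the clasp. The twist around $D'$ adds to a crossing arc the loop $\partial D'$ at one end, and its inverse at the other. Read at the two ends, this loop is $uv$ and $vu$. This proves the first claim.

Now let $u$ and $v$ commute. With the appropriate direction of twisting, the arcs from $\partial D'$ to $D_1$ and $D_2$ are multiplied by $uv\cdot u^{-1}$ and $uv\cdot v^{-1}$. These are the stated beads. The class $\eta$ comes from $H_1(D',D_1\cup D_2;H_2(V))$, where a class is determined by its boundary.
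\end{proof}

\section{Abelian chief factors}\label{S:Ab}

\begin{prp}\label{P:Ab}
Assume \eqref{E:Hyp}, with $V$ abelian. The datum is full over $G$ in each of the following cases:
\begin{enumerate}
\item $V$ has prime order, and some label lies in $V\setminus\{1\}$;
\item the datum is complete, and $G$ has no composition factor in $\XX$.
\end{enumerate}
\end{prp}

The proof occupies this section. It has the pattern of Milnor's link homotopy calculus: after the paths of the strands, we treat their linking and then their triple linking.

Write $V\cong\F_p^d$ additively, as a left $Q$-module. Let $H$ be the image of $Q$ in $GL(V)$. If $d=1$, we take a single inner hole. Otherwise we are in the second case, and we take as inner holes all those labelled in $V\setminus\{0\}$.

\subsection*{Symbols} The Wang map $H_2(\EE)\to H_1(V)$, given by intersection with the part of $\EE$ over $\alpha_i$, sends the class of $f'_*[S]-f_*[S]$ to $d_i$. Since $h$ is vertical, all $d_i$ vanish. As $V$ is abelian, $f'$ is then obtained from $f$ by inserting beads $b_y\in V$ at the inner holes. So $\eta(h)$ is defined with $D=Y$. Note that $H_2(V)=\Lambda^2V$.

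Let $P$ be the free abelian group on the preimage $\widetilde Y\subset\widetilde\Sigma$ of $Y$. It is a free $\Z Q$-module, and the labels give a surjective module map $P\to V$, $s\mapsto v_s$. The beads form an element $b\in(P\otimes V)_Q\cong V^Y$. Let $P_0\subset P$ be the kernel of the augmentation. From
\[0\to H_1(R)\to H_1(\widetilde\Sigma,\widetilde Y)\to P_0\to0\]
we get a surjection $H_1(\Sigma,Y;\Lambda^2V)\to(P_0\otimes\Lambda^2V)_Q$. Let $\bar\eta$ be the image of $\eta(h)$. The kernel of this surjection is generated by the classes of the $3$-tori in $\EE$ spanned by $(1,\gamma),u,v$, with $\gamma\in R$ and $u,v\in V$. These are null-homologous in $BG$. Hence
\begin{equation}\label{E:Zero}
\text{if $b=0$ and $\bar\eta=0$, then $h$ is, in $BG$, a loop coming from $H_3(V)$.}
\end{equation}

The pair $(b,\bar\eta)$ has a convenient description. Consider the diagram
\[\begin{array}{ccccccccc}
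0&\to&\KK&\to&P\otimes V&\to&\Lambda^2V&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
0&\to&P_0\otimes\Lambda^2V&\to&P\otimes\Lambda^2V&\to&\Lambda^2V&\to&0,
\end{array}\]
where $s\otimes w$ is sent to $v_s\wedge w$ horizontally and to $s\otimes(v_s\wedge w)$ vertically, and $\KK$ is defined as the kernel. The middle terms are induced modules. So, on coinvariants, both left horizontal maps have kernel $H_1(Q;\Lambda^2V)$, and the left square becomes a pullback. The elements $b$ and $\bar\eta$ have the same image, namely $\partial\eta(h)$. They therefore define an element of the finite group $\KK_Q$, the \emph{symbol} of $h$.

Symbols add under composition. Call an element of $\KK$ \emph{realisable} if, starting at any section, there is a braided vertical arrow with its class as symbol. The realisable elements form a submodule. It contains
\begin{align}
&s\otimes v_s, && s\in\widetilde Y,\label{E:Twist}\\
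&s\otimes v_t+t\otimes v_s, && s,t\in\widetilde Y\text{ over different points of }Y.\label{E:Link}
\end{align}
The first is given by a twist around an inner hole. The second is given by Lemma~\ref{L:Clasp}. A simple arc with a lift joining $s$ and $t$ exists, since one can push an end point along any loop.

\subsection*{Linking a hole with itself} If there is only one inner hole, then \eqref{E:Link} is not available. We replace it by commutators of pushes. For $z,z'\in H_1(\widetilde\Sigma)$ put
\[\lambda(z,z')=\sum_{g\in Q}(z\cdot gz')\,g\ \in\ \Z Q,\]
where the dot is the intersection number. One has $\lambda(z',z)=-\overline{\lambda(z,z')}$, where $\bar g=g^{-1}$. The values of $\lambda$ span a two-sided ideal $J$.

\begin{lmm}\label{L:Self}
Let $Y=\{y\}$. Then $s\otimes v_t+t\otimes v_s$ is realisable for all $s\in P$ and $t\in JP$.
\end{lmm}

\begin{proof}
By additivity we may take $s\in\widetilde Y$ and $t=\mu s$, with $\mu=\lambda(\gamma_1,\gamma_2)$ and $\gamma_i\in R$. Loops are lifted starting at $s$. Let $\beta_i$ push $y$ along $\gamma_i$, and let $\beta$ be the commutator of $\beta_1$ and $\beta_2$.

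We work in a universal fibration. The kernel of $\pi_1(S)\to F$ has abelianisation $\Z F$, with quotient $\Z Q\cong P$. The corresponding quotient of $\pi_1(S)$ is $P\rtimes F$. It defines a fibration $\widehat\EE\to\Sigma$ with fibre $BP$, and a tautological section $\hat f$. Any given section $f$ is the image of $\hat f$ under a map $\widehat\EE\to\EE$ over $\Sigma$, which induces $P\to V$ on the fibres.

Apply the push $\beta$ to $\hat f$, lifting its loop to $0\times R\subset P\rtimes F$. This loop is a commutator in $R$. So the torus of the inserted bead bounds, in $BP\times BR$, the product of a circle and a punctured torus. We obtain a vertical arrow in $\widehat\EE$. Its image in $BG$ differs from a braided arrow by a $3$-torus in $BV$. Correcting this in $\EE$ does not affect the symbol.

Symbols are defined in the same way for $\widehat\EE$, with $P$ in place of $V$, and are natural. The module $\Lambda^2P$ is a sum of free modules and of modules induced from the sign module $\Z^-$ of subgroups of order $2$. Since $H_1(\Z/2;\Z^-)=0$, we have $H_1(Q;\Lambda^2P)=0$. So in $\widehat\EE$ a symbol is determined by its bead, which we now compute.

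Let $\widetilde S$ be the $Q$-cover of $S$. The circles over the inner hole span a copy of $P$ in $H_1(\widetilde S)$. Fix an arc $\epsilon$ from the outer boundary to the inner hole. For a push $\beta'$ along a loop in $R$, let $L(\beta')\in H_1(\widetilde S)$ be the class of the lift of $\beta'(\epsilon)\epsilon^{-1}$. Then
\[L(\beta'\beta'')=L(\beta')+\beta'_*L(\beta''),\qquad (\beta_i)_*z=z\pm\lambda(z,\gamma_i)s.\]
The second formula says that a cycle picks up a boundary circle each time a lift of the hole crosses it. The class $L(\beta_i)$ projects to $\gamma_i$ in $H_1(\widetilde\Sigma)$, and $\beta_*$ is the identity. So the bead is
\[L(\beta)=L(\beta_1\beta_2)-L(\beta_2\beta_1)=\pm(\mu+\bar\mu)s.\]
This is also the bead of $\pm(s\otimes\mu s+\mu s\otimes s)\in\Ker(P\otimes P\to\Lambda^2P)$. Applying $P\to V$ to the second factor finishes the proof.
\end{proof}

\begin{lmm}\label{L:Gen}
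All elements of $\KK$ are realisable if $d=1$, if $|Y|\geq2$, or if $JV\neq0$.
\end{lmm}

\begin{proof}
For $d=1$, the elements \eqref{E:Twist} generate $P\otimes V$. Let $d\geq2$. Let $P_1$ be the summand of $P$ over one point of $Y$. Let $P_2$ be the sum of the other summands if $|Y|\geq2$, and $JP$ otherwise. Both map onto $V$, since $V$ is irreducible.

Take a linear form $\phi$ on $P\otimes V$ killing the realisable elements. For $s\in P_1$ and $t\in P_2$ we have $\phi(s\otimes v_t)=-\phi(t\otimes v_s)$. This value thus depends only on $v_s$ and $v_t$, and defines a bilinear form $B(v_s,v_t)$ on $V$. By completeness, every non-zero vector is $v_s$ for some $s\in\widetilde Y$. So \eqref{E:Twist} shows that $B$ is alternating. Hence $\phi(s\otimes w)=B(v_s,w)$ for all $s\in P_1+P_2=P$, and $\phi$ kills $\KK$.
\end{proof}

Let $\Delta$ be the sum of $\codim V^{a}$ over the labels $a$ of all holes, where $V^a$ is the fixed subspace.

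\begin{lmm}\label{L:J}
Suppose that $d\geq2$, $|Y|=1$ and $JV=0$. Then $|V|=4$ and $\Delta\leq4$.
\end{lmm}

\begin{proof}
By completeness, $H$ is transitive on $V\setminus\{0\}$. Consider the intersection pairing
\[H_1(\Sigma;V^*)\times H_1(\Sigma;V)\to\F_p.\]
By duality, its radicals are the images of the homology of $\partial\Sigma$. If $\Sigma$ has $c$ boundary circles, then $\dim H_1(\Sigma;V)=(c-2)d$. A circle with monodromy $a$ contributes at most $\dim V^a$ to the radical. So the rank of the pairing is at least $\Delta-2d$.

On classes $z\otimes\phi$ and $z'\otimes v$ with $z,z'\in H_1(\widetilde\Sigma)$, the pairing is $\phi(\lambda(z,z')v)=0$. The quotient of $H_1(\Sigma;V)$ by these classes is $H_1(Q;V)$. Every non-trivial element of $\Ker(Q\to H)$ is conjugate to a boundary monodromy. So the further quotient by the radical is a quotient of $H_1(H;V)$. The same holds for $V^*$, and therefore
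\begin{equation}\label{E:Delta}
\Delta\leq2d+\dim H_1(H;V)+\dim H_1(H;V^*).
\end{equation}
Every non-trivial class of $H$ contributes to $\Delta$.

Suppose that $H$ has a non-abelian composition factor $T$, and put $\ell=\ell(T)$. As $T\notin\XX$, we have $|V|\leq|T|$. So $d\leq\ell$, and $H$ is generated by $\ell^2$ elements. The right side of \eqref{E:Delta} is then at most $4\ell^3$. On the other hand, consider a chief factor $T^m$ of $H$. Elements of one of its direct factors that lie in different $\Aut(T)$-orbits lift to different classes of $H$. So $\Delta\geq\ell^7$ by Proposition~\ref{P:Simple}, a contradiction.

Thus $H$ is solvable. It has a normal $p'$-subgroup with no non-zero fixed vector, so \eqref{E:Delta} reads $\Delta\leq2d$. By Huppert's theorem \cite{Huppert}, either $H\leq\Gamma L_1(p^d)$, or $|V|\in\{3^2,5^2,7^2,11^2,23^2,3^4\}$ and $-1\in H$.

In the latter case, $H$ has order at least $8$ and a non-trivial centre, so it has at least five classes. Since $\codim V^a+\codim V^{-a}\geq d$, the classes other than $\pm1$ contribute at least $d/2$ on average. Thus $\Delta\geq5d/2$, which is impossible.

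In the former case, let $H_0=H\cap\F_{p^d}^\times$ and $e=|H:H_0|$. Then $e$ divides $d$, and $|H_0|$ is a multiple of $(p^d-1)/\gcd(e,p^d-1)$; in particular $H_0\neq1$. The set $H_0\setminus\{1\}$ contains at least $(|H_0|-1)/e$ classes, each contributing $d$. Each of the other $e-1$ cosets contains a class contributing at least $d/2$. This gives $\Delta>2d$ for $e\geq4$. If $|V|>4$, then $H_0\setminus\{1\}$ contains at least three classes for $e=1$, and at least two for $e=2,3$. Again $\Delta>2d$. So $|V|=4$.
\end{proof}

\subsection*{Loops in the fibre}

\begin{lmm}\label{L:H3}
For every section $f$, the group $\BB(f)$ contains the image of $H_3(V)$.
\end{lmm}

\begin{proof}
The group $H_3(V)$ is killed by $p$, and its dual is $H^3(V;\F_p)$ modulo Bocksteins. For $p=2$, this dual is the space of cubic forms modulo the forms $x^2y+xy^2$. Such a class is determined by its values on $V$, so $H_3(V)$ is generated by cyclic subgroups. For odd $p$ the dual is $S^2V^*\oplus\Lambda^3V^*$, so $H_3(V)$ is generated by cyclic subgroups and by the $3$-tori, which span $\Lambda^3V$. Cyclic subgroups were treated in Section~\ref{S:Surf}. We may thus assume that $p$ is odd and $d\geq3$, and consider only $\Lambda^3V$.

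By Lemmas~\ref{L:Gen} and~\ref{L:J}, all symbols are realisable. So a family of beads $(b_y)$ can be inserted by a braided arrow whenever $\sum v_y\wedge b_y=0$ in $(\Lambda^2V)_Q$.

Take two such families $b,b'$, with only one hole $y$ in both supports, and braided arrows $h,h'$ inserting them. A section with beads restricts to a copy of $f$ outside the collars. So we can apply $h$ and then $h'$, or $h'$ and then $h$. The results differ only in the order of the two beads at $y$. Exchanging these is a homotopy sweeping out the $3$-torus spanned by $v_y,b_y,b'_y$. In the resulting braided loop, the chains $h$ and $h'$ cancel. The reparametrisations involved factor through a $2$-complex, namely $S$ with the tori of the beads attached, and so contribute no $3$-cells. Hence
\[v_y\wedge b_y\wedge b'_y\in\BB(f).\]
It remains to show that a $Q$-invariant alternating trilinear form $\omega$ on $V$ that kills these elements is zero.

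If $|Y|\geq3$, then $b_y$ and $b'_y$ can be arbitrary, being compensated at two different holes. So $\omega(v_y,V,V)=0$, and $\omega=0$ by irreducibility.

If $|Y|\leq2$, then $H$ has at most two orbits on $V\setminus\{0\}$. Let $v^\perp$ be the orthogonal of $v$ for all invariant alternating bilinear forms. Beads at a single hole give
\[\omega(v,v^\perp,v^\perp)=0\quad\text{for all } v\in V.\]
We may therefore assume that there is a non-zero invariant alternating form $B$. Every invariant bilinear form is then $B(c\,\cdot,\cdot)$, with $c$ in the field $E=\operatorname{End}_Q(V)$. A non-zero invariant quadratic form would be non-degenerate, and would take all $p\geq3$ values on $V\setminus\{0\}$. So there is none, and $B(cv,v)=0$ for all $c,v$. It follows that $B$ is the trace of an invariant symplectic form over $E$, and $v^\perp$ is the orthogonal for that form.

Suppose that $\dim_EV=2$, so $H\leq SL_2(E)$. If $|H|$ were odd, then $-1$ would exchange two orbits, each of even size $(|E|^2-1)/2$, which is absurd. So $H$ contains the only involution $-1$ of $SL_2(E)$, and $\omega=0$.

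Suppose that $\dim_EV\geq4$. For $E$-independent $u,v$ we have $u^\perp+v^\perp=V$. If they are also orthogonal, then $\omega(u,v,\cdot)$ vanishes on both summands. By linearity, $\omega(v,v^\perp,V)=0$ for all $v$. Now $\omega(u,v,\cdot)$ vanishes on both summands for all independent $u,v$. Hence $\omega=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Ab}]
If all symbols are realisable, we make the symbol of $h$ zero, and conclude by \eqref{E:Zero} and Lemma~\ref{L:H3}. By Lemmas~\ref{L:Gen} and~\ref{L:J}, the only other case is $|V|=4$, $Y=\{y\}$ and $\Delta\leq4$.

Here $\Lambda^2V=\F_2$ is a trivial module. So $v_y\wedge b_y=0$, and a twist removes the bead. Then $h$ comes from $H_3(\EE)$. Modulo the image of $H_3(V)$, this group is $H_1(F;\F_2)$. By \eqref{E:Zero} and Lemma~\ref{L:H3}, the map $H_3(\EE)\to H_3(G)/\BB(f)$ factors through a morphism
\[\theta\colon H_1(Q;\F_2)\to H_3(G)/\BB(f).\]
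Restricting $\EE$ to a loop shows that, for $x\in G$, the class $\theta(x)$ comes from $H_3(V\langle x\rangle)$. We show that $\theta=0$.

We have $H=\Z/3$ or $H=S_3$. Since $\Delta\leq4$, the elements of $G$ acting on $V$ with order $3$ form two classes in the first case, and one class in the second. Each such class has $|G|/3$ elements. So such an element $x$ has order $3$ and generates its own centraliser. In particular $\theta(x)=0$. These elements generate $G$ if $H=\Z/3$, and a subgroup of index $2$ if $H=S_3$.

In the latter case, $x$ is conjugate to $x^{-1}$, and the normaliser of $\langle x\rangle$ has order $6$. An involution $t$ in it acts non-trivially on $V$, so $V\langle t\rangle$ is dihedral of order $8$. Its third homology $(\Z/2)^2\oplus\Z/4$ is generated by cyclic subgroups, namely two reflection subgroups and the rotation subgroup. Hence $\theta(t)=0$.
\end{proof}

Induction with the first case of the proposition gives the following.

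\begin{crl}\label{C:pGroup}
Let $U=U_0>U_1>\dots>U_k=1$ be a chief series of a finite $p$-group. A datum over $U$ with a label in each $U_i\setminus U_{i+1}$ is full.
\end{crl}

\section{Non-abelian chief factors}\label{S:NonAb}

Now let $V=T_1\times\dots\times T_m$, where each $T_j$ is isomorphic to a non-abelian simple group $T\notin\XX$. Put $\ell=\ell(T)$; then $\ell\geq6$.

Richness has a geometric meaning. Take a $V$-coloured disc whose holes have a rich family of labels, with a base point on its boundary. Then it contains a smaller disc, joined to the base point by an arc, with any prescribed monodromy in $V$.

\begin{lmm}\label{L:Local}
A datum over $V$ whose labels include $\ell$ disjoint rich families is full.
\end{lmm}

\begin{proof}
Take an arrow $f\to f'$. Let $X$ be the disjoint union of the coset spaces $\langle a_i\rangle\backslash V$, one for each hole, with $\pi(\langle a_i\rangle g)=a_i^g$. The two colourings give words $u,v\in M(X)$, each having one letter in each orbit, in the same order.

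The extension $\As(X)\to V$ is central. Both colourings lift to it, with labels $e_{\langle a_i\rangle}$ and outer monodromies $u$ and $v$. The element $u^{-1}v$ is, up to sign, the value of the extension class on $f'_*[S]-f_*[S]$. This cycle is a boundary, so $u=v$ in $\As(X)$. By Proposition~\ref{P:Cancel}, $u=v$ in $M(X)$. A braid relating the two words is pure. Correcting it by twists around the holes, we get a braided arrow $f\to f'$.

It remains to show that $\BB(f)=H_3(V)$. Since $T$ is perfect, $H_3(V)=\bigoplus_j H_3(T_j)$. This is generated by the images of $H_3(U)$ for the Sylow subgroups $U$ of the $T_j$. A chief series of $U$ has length at most $\ell$. Using one rich family per term, choose disjoint discs, joined by arcs to the base point, with a monodromy in each $U_i\setminus U_{i+1}$. A neighbourhood of the arcs and of the boundaries of these discs is a disc with holes coloured over $U$. By Corollary~\ref{C:pGroup}, its braided loops give all of $H_3(U)$.
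\end{proof}

\begin{prp}\label{P:NonAb}
Assume \eqref{E:Hyp}, with $V$ as above. If the datum is complete, then it is full over $G$.
\end{prp}

\begin{proof}
We first choose the inner holes. Identify each $T_j$ with $T=T_1$ through conjugation by an element of $G$. Let $\RR_1,\dots,\RR_\ell$ be the sets from Proposition~\ref{P:Simple}. For a representative $t$ of each class involved, and for $1\leq j\leq m$, consider
\[t^{(j)}=(1,\dots,1,t,\dots,t)\in V,\]
whose first non-trivial entry is in position $j$. The $G$-class of $t^{(j)}$ determines $j$ and the $\Aut(T)$-orbit of $t$. So these elements are pairwise non-conjugate in $G$, and we can choose a different inner hole for each.

For fixed $i$, the $V$-classes of the $t^{(j)}$ coming from $\RR_i$ form a rich family in $V$. Indeed, sort a word of this type as $w_1\cdots w_m$ according to $j$. Then $\Val(w_j)$ lies in $T_j\times\dots\times T_m$ and projects onto $T_j$. So $\Val(w_1)\cdots\Val(w_m)=V$.

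Since $F\to Q$ is onto, we can join the points of $Y$ to a base point by disjoint arcs with prescribed monodromies in $Q$. Let $D$ be a disc neighbourhood of these arcs. We choose them so that, in a trivialisation of $\EE|_D$, the inner labels lie in the $V$-classes of the $t^{(j)}$. Take the cutting arcs $\alpha_i$ disjoint from $D$.

Enclose two of the rich families in disjoint subdiscs of $D$. For each $i$, join these subdiscs by an arc crossing $\alpha_i$ once and missing the other cutting arcs. By richness, for any section and any $u,v\in V$, this arc extends to the arc of a clasp with monodromies $u$ and $v$. By the first part of Lemma~\ref{L:Clasp}, we can thus change $d_i$ by any commutator, leaving the other $d_j$ unchanged. As $V$ is perfect, we can make all $d_i$ trivial.

Now $\eta(h)\in H_1(\Sigma,D;H_2(V))\cong H_2(V)^r$ is defined. By the second part of Lemma~\ref{L:Clasp}, we can change any one of its coordinates by any torus $u\wedge v$. By Kunyavski\u\i's theorem \cite{Kun}, $B_0(T)=0$ for every finite simple group $T$. So tori generate $H_2(V)=\bigoplus_jH_2(T_j)$, and we can make $\eta(h)=0$. Then $h$ is an arrow over $V$ on the subsurface $q^{-1}(D)$. It is braided by Lemma~\ref{L:Local}.
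\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Full}]
We use induction on $|G|$. The case $G=1$ is clear. Otherwise let $V$ be a minimal normal subgroup. A complete datum over $G$ remains complete over $G/V$, so \eqref{E:Hyp} holds by induction and Jordan's lemma. Apply Proposition~\ref{P:Ab} if $V$ is abelian, and Proposition~\ref{P:NonAb} if it is not.
\end{proof}

\end{document}
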